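\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\title{On the finite residual of outer automorphism groups and homomorphisms to relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\out}{\operatorname{Out}}
\newcommand{\inn}{\operatorname{Inn}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\wh}{\widehat}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\sl Mathematics Subject Classification.} 20F67, 20E26, 20F28, 20E36, 20E08}}

\begin{abstract}
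Let $\rho$ be a homomorphism with non-elementary image from any finitely generated group $G$ to a residually finite relatively hyperbolic group $\Gamma$. We show that the finite residual of $\out(G)$ fixes the conjugacy class of $\rho$, provided that $\rho$ is injective or the peripheral subgroups are equationally Noetherian. Consequently, every separable or self-normalizing finitely generated non-elementary subgroup of $\Gamma$ has a residually finite outer automorphism group. In an addendum we decide when $\out(G)$ is residually finite for all finitely generated subgroups $G$ of hyperbolic groups that are residually finite or torsion-free.
\end{abstract}

\section{Introduction}

The {\it finite residual} $\res(Q)$ of a group $Q$ is the intersection of its subgroups of finite index. Baumslag \cite{Bau} proved that $\res(\aut(G))$ is trivial when $G$ is finitely generated and residually finite. The same question for $\out(G)$ arose from mapping class groups, and Grossman \cite{Gr} answered it for free groups and orientable surface groups. Her starting point is that $\res(\out(G))$ preserves conjugacy classes in every finite quotient of $G$. Bass and Lubotzky \cite{BL} proved a counterpart in which finite quotients are replaced by characters of linear representations. Residual finiteness of $G$ is not enough by itself. Wise \cite{Wi} constructed finitely generated normal subgroups $G$ of residually finite hyperbolic groups for which $\out(G)$ is not residually finite; see also \cite{BW}.

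Metaftsis and Sykiotis \cite{MS} showed that if $G$ is conjugacy separable and hyperbolic, or relatively hyperbolic, then the virtually torsion-free subgroups of $\out(G)$ are residually finite. Minasyan and Osin \cite{MO} proved that $\out(G)$ is residually finite for every finitely generated residually finite group with infinitely many ends. Levitt and Minasyan \cite{LM} treated one-ended groups that are hyperbolic relative to proper residually finite subgroups. They obtained residual finiteness of the subgroup of $\out(G)$ preserving the peripheral structure, and so of all of $\out(G)$ when $G$ is one-ended and hyperbolic. Antol\'{\i}n, Minasyan and Sisto \cite{AMS} extended Grossman's method to conjugacy separable acylindrically hyperbolic groups without non-trivial finite normal subgroups. A hyperbolic group that is not residually finite has recently been constructed \cite{OAI}, so the separability assumptions in this subject are real restrictions.

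In this paper we move the hypotheses from $G$ to the target of a homomorphism. Let $G$ be {\it any} finitely generated group, let $\Gamma$ be residually finite and relatively hyperbolic, and let $\rho\colon G\to\Gamma$ have non-elementary image. Our main theorem (Theorem \ref{main}) says that {\it $\res(\out(G))$ fixes the conjugacy class of $\rho$}, as long as $\rho$ is injective or the peripheral subgroups are equationally Noetherian. The second alternative holds when they are linear, and it is vacuous when $\Gamma$ is hyperbolic. Nothing is assumed about conjugacy separability, about torsion, or about the effect of automorphisms on parabolic subgroups.

The identity map of $\Gamma$ gives back the theorems of \cite{MS}, for the whole of $\out(\Gamma)$ and with residual finiteness as the only separability assumption. The main point, however, is that $G$ need not be relatively hyperbolic. For every finitely generated non-elementary subgroup $G\le\Gamma$, however distorted, $\res(\out(G))$ is induced by the normalizer of $G$. Thus the mechanism behind Wise's examples is the only obstruction. We also obtain a result for subgroups of direct products.

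The proof borrows from \cite{BL} the idea of letting $\aut(G)$ act on an algebraic set. An irreducible component yields a quotient of $G$ to which the JSJ theory of Guirardel and Levitt \cite{GL} applies. Rigid vertex groups are studied by the method of Bestvina \cite{Be}, Paulin \cite{Pa} and Rips--Sela \cite{RS}, in the acylindrical form of Groves and Hull \cite{GH}. Dehn fillings were used for related purposes in \cite{MO,LM}; ours need not be residually finite. We do not know whether the theorem holds when $\rho$ is not injective and the peripheral subgroups are arbitrary. In that case we prove it only for $\res(\res(\out(G)))$.

The addendum treats subgroups of hyperbolic groups, where the ambient group need not be residually finite and the answer is an exact criterion.

\section{Main Results}

We write $\wh G$ for the profinite completion of $G$, and $\ad(g)$ for the map $x\mapsto gxg^{-1}$. If $\inn(G)\le A\le\aut(G)$, let $R(A)$ be the closure of $\inn(G)$ in the profinite topology of $A$. Thus $R(A)/\inn(G)=\res(A/\inn(G))$. The group $R(A)$ does not change when $A$ is replaced by a subgroup of finite index containing $\inn(G)$. For $V\le G$, put $A_V=\{\psi\in A:\psi(V)=V\}$.

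\begin{lem}\label{local}
Let $V\le G$ be finitely generated groups, with $V$ self-normalizing, and suppose that the conjugacy class of $V$ has a finite $A$-orbit. Let $\varphi\in R(A)$. After multiplication by an inner automorphism, $\varphi$ lies in $A_V$ and its image in $\wh{A_V}$ is $\wh{\ad}(y)$ for some $y\in\wh V$. Then $\varphi$ acts on $\wh V$ and on $\wh G$ as conjugation by (the image of) $y$.
\end{lem}

\begin{proof}
We may assume that $A=\inn(G)A_V$. Then $A/\inn(G)\cong A_V/\ad(V)$, so we can move $\varphi$ into the closure of $\ad(V)$ in $A_V$. By compactness, the closure of $\ad(V)$ in $\wh{A_V}$ is the image of $\wh V$. For the last assertion, note that $A_V$ acts through a finite group on each finite characteristic quotient of $V$ or $G$.
\end{proof}

We call a group {\it virtually Fuchsian} if it has a subgroup of finite index which is free of finite rank at least $2$, or is the fundamental group of a closed orientable surface of genus at least $2$.

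\begin{lem}\label{fuchs}
A virtually Fuchsian group $V$ is its own normalizer in $\wh V$.
\end{lem}

\begin{proof}
Let $V_0$ be a free or orientable surface subgroup of finite index, and let $y\in\wh V$ normalize $V$. As $\wh V=V\wh{V_0}$, we may assume that $y\in\wh{V_0}$. Then $y$ normalizes $V\cap\wh{V_0}=V_0$. Since $V_0$ is conjugacy separable \cite{St}, the automorphism induced by $y$ preserves every conjugacy class, so it is inner by \cite{Gr}. The centre of $\wh{V_0}$ is trivial \cite{An}, and therefore $y\in V_0$.
\end{proof}

From now on $\Gamma$ is a finitely generated group, hyperbolic relative to a finite (possibly empty) family $\cP$ of proper finitely generated subgroups. A subgroup is {\it elementary} if it is virtually cyclic (possibly finite) or conjugate into a member of $\cP$. An element is {\it loxodromic} if it has infinite order and is not conjugate into a member of $\cP$. Non-elementary subgroups contain the free group $F_2$. There is a constant $C$ with the following properties (see \cite[\S3]{GL15}).
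\begin{itemize}
\item[(E1)] An elementary subgroup with more than $C$ elements lies in a unique maximal elementary subgroup, which is self-normalizing.
\item[(E2)] A maximal elementary subgroup containing a loxodromic element is virtually cyclic, and its finite subgroups have order at most $C$.
\end{itemize}

We use two hyperbolic graphs. The first is the Cayley graph $X$ of $\Gamma$ with respect to the union of a finite generating set and the members of $\cP$. The action on $X$ is acylindrical \cite[Proposition 5.2]{Os16}, and the elements of positive stable translation length are the loxodromic ones. The second is the cusped graph $X_c$ of \cite{GM}, with base vertex $o$. It is locally finite, the action on it is free on vertices, and stabilizers of boundary points are elementary.

Suppose that $\Gamma$ is residually finite. For a normal subgroup $\Lambda$ of finite index, let $K_\Lambda\le\Lambda$ be the normal closure of the groups $\Lambda\cap P$, $P\in\cP$, and let $\pi_\Lambda\colon\Gamma\to\Gamma_\Lambda=\Gamma/K_\Lambda$ be the quotient map. A statement holds for {\it deep} $\Lambda$ if it holds whenever $\Lambda$ avoids a suitable finite subset of $\Gamma\setminus\{1\}$. By the Dehn filling theorem \cite{Os07,GM} and its uniform version \cite[Proposition 2.3]{AGM}, there is $\delta$ such that, for deep $\Lambda$, the group $\Gamma_\Lambda$ is hyperbolic and the graphs $X_c$ and $X_c/K_\Lambda$ are $\delta$-hyperbolic. Any given ball of $X_c$ embeds isometrically in $X_c/K_\Lambda$ for deep $\Lambda$. By the local criterion for an isometry to be loxodromic, a given loxodromic element therefore has infinite order in $\Gamma_\Lambda$ for deep $\Lambda$.

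\begin{lem}\label{conj}
Let $\Gamma$ be residually finite, let $V$ be finitely generated, and let $\alpha,\beta\colon V\to\Gamma$ be homomorphisms with $\alpha(V)$ non-elementary. There is a finite set $\Sigma\subset\Gamma$ such that, for deep $\Lambda$, every $\bar\gamma\in\Gamma_\Lambda$ with $\pi_\Lambda\beta=\ad(\bar\gamma)\pi_\Lambda\alpha$ belongs to $\pi_\Lambda(\Sigma)$.
\end{lem}

\begin{proof}
Let $F$ be a finite generating set of $V$, and let $D$ bound the displacement of $o$ by $\alpha(F)\cup\beta(F)$. Put $D'=3D+4\delta$. In a $\delta$-hyperbolic space, an isometry moving both ends of a geodesic by at most $D$ moves all its points by at most $D'$. The points of $X_c$ moved at most $D'$ by every element of $\alpha(F)$ lie in some ball $B(o,r)$, $r\in\mathbb N$, for otherwise $\alpha(V)$ would fix a boundary point. Put $\Sigma=\{\gamma: d(o,\gamma o)\le r\}$.

Let $\bar o$ be the image of $o$ in $X_c/K_\Lambda$. Each element of $\pi_\Lambda\alpha(F)$ moves $\bar o$ and $\bar\gamma^{-1}\bar o$ by at most $D$. If these points are more than $r$ apart, a geodesic between them contains a vertex at distance $r+1$ from $\bar o$, and this vertex is moved at most $D'$. Lift it to a vertex $z$ with $d(o,z)=r+1$. For each $s\in F$ there is $k\in K_\Lambda$ with $d(z,k\alpha(s)z)\le D'$. Then $d(o,ko)$ is bounded independently of $\Lambda$, so $k=1$ for deep $\Lambda$. This contradicts the choice of $r$. Hence $d(\bar o,\bar\gamma\bar o)\le r$, which gives $\bar\gamma\in\pi_\Lambda(\Sigma)$.
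\end{proof}

A group is {\it equationally Noetherian} if every system of equations in finitely many variables has the same solutions in it as some finite subsystem. Hyperbolic groups have this property \cite{WR}, and so does $\Gamma$ if all members of $\cP$ do \cite[Theorem D]{GH}. We also need the fact, again from \cite{WR}, that abelian subgroups of limit groups over a hyperbolic group $\Delta$ are finitely generated. Here limit groups over $\Delta$ include all finitely generated fully residually $\Delta$ groups.

Let $G$ be finitely generated, $\inn(G)\le A\le\aut(G)$ and $\rho\colon G\to\Gamma$. The {\it $\rho$-topology} on $A$ is generated by the open sets
\[
O_g=\{\psi\in A:\rho\psi(g)\neq1\},\qquad g\in G .
\]
Right translations are homeomorphisms. The topology is Noetherian if $\Gamma$ is equationally Noetherian, and it is trivial if $A$ preserves $\ker\rho$. We call the triple $(G,A,\rho)$ {\it reduced} if the topology is Noetherian and irreducible, and $O_g\ne\emptyset$ for all $g\neq1$.

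\begin{lem}\label{red}
Suppose that the $\rho$-topology on $A$ is Noetherian.
\begin{enumerate}
\item If an open set $O$ meets a subgroup $B\le A$, then finitely many translates $O\theta$ with $\theta\in B$ cover $B$.
\item If $A$ is irreducible, then every subset with finitely many right translates covering $A$ is dense.
\item There are a finite index subgroup $A^\circ\ge\inn(G)$ of $A$ and an $A^\circ$-invariant normal subgroup $K\le\ker\rho$ of $G$ such that the triple induced on $G/K$ by $A^\circ$ and $\rho$ is reduced.
\end{enumerate}
\end{lem}

\begin{proof}
The first part holds because subspaces of a Noetherian space are quasi-compact. In the second, the closure of one of the translates must be all of $A$. For the third, $A$ has finitely many irreducible components. Some point lies in only one of them, so by homogeneity they are disjoint. Hence the component $A^\circ$ containing $1$ is its own stabilizer under right translation, and it is a subgroup of finite index. It contains $\inn(G)$, since $\rho\ad(g)$ and $\rho$ have the same kernel. Take $K=\bigcap_{\psi\in A^\circ}\ker\rho\psi$.
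\end{proof}

Until the main theorem we assume that $\Gamma$ is residually finite or that $\cP=\emptyset$, and we fix a reduced triple $(L,A,\rho)$ with $\rho(L)$ non-elementary. A statement holds for {\it almost all} $\psi\in A$ if it holds on a non-empty open set. Finitely many such statements hold simultaneously for almost all $\psi$. In particular, almost all $\rho\psi$ are injective on a given finite subset of $L$.

Let $\cE$ be the family of subgroups $H\le L$ such that, for each finite $F\subset H$, the group $\langle\rho\psi(F)\rangle$ is elementary for almost all $\psi$. This family is $A$-invariant and closed under taking subgroups. It contains every subgroup not containing $F_2$, and $L\notin\cE$.

\begin{lem}\label{max}
Each $H\in\cE$ with more than $C$ elements lies in a unique maximal member $M(H)$ of $\cE$, and $M(H)$ is self-normalizing.
\end{lem}

\begin{proof}
Fix a set $F\subset H$ of $C+1$ elements. By (E1), for almost all $\psi$ the set $\rho\psi(F)$ has $C+1$ elements and lies in a unique maximal elementary subgroup $E_\psi$. Let $M(H)$ consist of the $g\in L$ with $\rho\psi(g)\in E_\psi$ for almost all $\psi$. This is a member of $\cE$, and it contains every member which contains $F$. If $g$ normalizes $M(H)$, then for almost all $\psi$ the group $E_\psi$ shares at least $C+1$ elements with its conjugate by $\rho\psi(g)$. By (E1), $g\in M(H)$.
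\end{proof}

We call $m\in L$ {\it loxodromic} if $\rho\psi(m)$ is loxodromic for at least one $\psi\in A$.

\begin{lem}\label{lox}
If $H\in\cE$ contains a loxodromic element $m$, then $H$ is finitely generated and virtually abelian.
\end{lem}

\begin{proof}
Choose a hyperbolic quotient $\pi=\pi_\Lambda\colon\Gamma\to\Gamma_\Lambda$ in which some $\rho\psi(m)$ has infinite order. (If $\cP=\emptyset$, take $\pi$ to be the identity.) Let $O$ be the set of $\psi$ for which $\pi\rho\psi(m)$ has infinite order. For such $\psi$ the element $\rho\psi(m)$ is loxodromic. Torsion in $\Gamma_\Lambda$ is bounded, so $O$ is open in the $\pi\rho$-topology, which is Noetherian. By parts 1 and 2 of Lemma \ref{red}, $O$ is dense in the $\rho$-topology.

Take an ultrafilter on $A$ containing $O$ and all non-empty open sets of the $\rho$-topology. It embeds $H$ in an ultraproduct of groups as in (E2). Each of these maps onto $\Z$ or $D_\infty$ with kernel of order at most $C$. So $H$ has a subgroup $H^+$ of index at most $2$ with a finite normal subgroup and torsion-free abelian quotient. For some $n\geq 1$, the centre $Z$ of $H^+$ contains all $n$-th powers of elements of $H^+$. It therefore suffices to show that $Z$ is finitely generated.

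Let $z\in Z$ have infinite order. By density there is $\psi\in O$ such that $\langle\rho\psi(m),\rho\psi(z)\rangle$ is elementary and $\rho\psi(z^{C!})\ne1$. By (E2), $\rho\psi(z)$ and $\rho\psi(m)$ have a common non-trivial power, so $\pi\rho\psi(z)\neq1$. Hence $Z$ maps with finite kernel to $Q=L/\bigcap_{\psi\in A}\ker\pi\rho\psi$. The group $Q$ embeds in a finite product of limit groups over $\Gamma_\Lambda$, one for each irreducible component of the $\pi\rho$-topology. Its abelian subgroups are thus finitely generated.
\end{proof}

Assume now that $L$ is one-ended. Let $\cA\subset\cE$ be the family of finitely generated virtually abelian subgroups of $L$, and let $\cH$ consist of the members of $\cE$ which are not virtually cyclic. An {\it $(\cA,\cH)$-tree} is a simplicial $L$-tree with edge stabilizers in $\cA$, in which all members of $\cH$ are elliptic. For infinite $H,H'\in\cA$, write $H\sim H'$ if $M(H)=M(H')$. The following conditions hold.
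\begin{itemize}
\item The family $\cA$ contains all virtually cyclic subgroups. It is closed under conjugation, subgroups and overgroups of index $2$.
\item Inequivalent groups meet in at most $C$ elements.
\item The stabilizer of the class of $H$ is $M(H)\in\cE$. Every member of $\cE$ is virtually cyclic or elliptic in all $(\cA,\cH)$-trees.
\item The relation $\sim$ is {\it admissible}. This means that it is invariant under conjugation, that nested groups are equivalent, and that if equivalent groups $H,H'$ fix points $a,b$ of an $(\cA,\cH)$-tree, then the stabilizer of each edge of $[a,b]$ is equivalent to $H$.
\end{itemize}
Only the last assertion needs comment. If $M(H)$ fixes a point, then each edge of $[a,b]$ is fixed by $H$ or by $H'$. Otherwise $M(H)$ is virtually cyclic, and the infinite group $H\cap H'$ fixes $[a,b]$.

Under these conditions, \cite[Corollary 9.1]{GL} provides a canonical JSJ tree $T$, obtained as a collapsed tree of cylinders. It is an $A$-invariant $(\cA,\cH)$-tree with finite quotient. Each vertex stabilizer not in $\cE$ is either {\it rigid}, that is, elliptic in every $(\cA,\cH)$-tree, or an extension with finite kernel of the fundamental group of a compact hyperbolic $2$-orbifold. In the second case it is virtually Fuchsian.

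The edge stabilizers of $T$ are infinite and finitely generated, so the vertex stabilizers are finitely generated. Some vertex stabilizer is not in $\cE$. Otherwise, by connectedness, they would all lie in one maximal member of $\cE$, which would be normal and hence equal to $L$. A vertex stabilizer $V\notin\cE$ fixes only one vertex, so it is self-normalizing. Given a finite generating set $F$ of $V$, define
\[
\ell(\psi)=\min_{x}\,\max_{s\in F}\,d_X\big(x,\rho\psi(s)x\big),\qquad\psi\in A,
\]
where $x$ ranges over the vertices of $X$. The next lemma is the heart of the argument.

\begin{lem}\label{key}
Let $V\notin\cE$ be a vertex stabilizer of $T$. Then $V$ is virtually Fuchsian or $\ell$ is bounded on $A_V$.
\end{lem}

\begin{proof}
We may assume that $V$ is rigid and that $\ell$ is unbounded on $A_V$. Call the stabilizers of the edges at the vertex of $V$ {\it incident}. An incident group which is not virtually cyclic is one-ended and belongs to $\cH$. Any splitting of $V$ in which the incident groups are elliptic can be used to refine $T$. As $L$ is one-ended and $V$ is rigid, we obtain two facts.
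\begin{itemize}
\item[(R1)] $V$ has no non-trivial splitting over a finite group in which the virtually cyclic incident groups are elliptic.
\item[(R2)] $V$ fixes a point in every simplicial $V$-tree with edge stabilizers in $\cA$ in which the virtually cyclic incident groups, and the members of $\cH$ contained in $V$, are elliptic.
\end{itemize}

{\it Step 1: a limit tree.} The subgroup $A'=\inn(L)A_V$ has finite index in $A$, so it is dense. For $\theta\in A'$ the set $\theta(F)$ lies in a conjugate of $V$. Hence there is a constant $c_\theta$ with $\ell(\psi\theta)\le c_\theta\,\ell(\psi)$ for all $\psi$. By Lemma \ref{red}, $\ell$ is unbounded on every non-empty open set. Since $L$ is countable, we can choose $\psi_n\in A$ with $\ell(\psi_n)\to\infty$ such that each $g\neq1$ satisfies $\rho\psi_n(g)\ne1$ for all large $n$.

Let $V$ act on $X$ through $\rho\psi_n$. Divide the metric by $\ell(\psi_n)$, take as base point a vertex realizing the minimum, and pass to an ultralimit. This gives an action of $V$ on an $\R$-tree without a global fixed point. Let $Y$ be its minimal subtree. By acylindricity there is a constant $C_1$ such that:
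\begin{itemize}
\item[(i)] pointwise stabilizers of arcs are finite-by-abelian;
\item[(ii)] pointwise stabilizers of tripods and of unstable arcs have order at most $C_1$;
\item[(iii)] at most $C_1$ non-loxodromic elements fix any given arc.
\end{itemize}
Here an arc is {\it unstable} if some subarc has a larger stabilizer. Properties (i) and (ii) are \cite[Lemma 4.7]{GH}. For (iii), approximate the arc by geodesics in $X$. If $g$ fixes the arc, then $\rho\psi_n(g)$ acts on the middle half of the $n$-th geodesic as a translation, up to an error depending only on the hyperbolicity constant. If $\rho\psi_n(g)$ is not loxodromic, the amount of translation is bounded in terms of this constant too. So $\rho\psi_n(g)$ moves two distant points by a uniformly bounded amount, and acylindricity bounds the number of such $g$.

{\it Step 2: elliptic subgroups.} An element $g\in V$ is elliptic in $Y$ if the stable translation lengths of the $\rho\psi_n(g)$ are bounded. Let $E$ be a virtually cyclic incident group, and let $e$ generate a characteristic infinite cyclic subgroup of $E$. Since $T$ is $A$-invariant, the elements $\psi_n(e)$ lie in finitely many conjugacy classes. So $e$, and hence $E$, is elliptic in $Y$.

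A subgroup $H\le V$ without loxodromic elements is also elliptic. Indeed its elements are elliptic, so its finitely generated subgroups are elliptic by Serre's lemma. By (iii), those with more than $C_1$ elements fix exactly one point, and this point is common to all of them.

{\it Step 3: a simplicial tree.} We apply Guirardel's theorem \cite[Theorem 5.1]{Gu}, relative to the finitely many conjugacy classes of virtually cyclic incident groups. It requires the ascending chain condition for arc stabilizers, and that stabilizers of unstable arcs be finitely generated and not properly contained in their own conjugates. All this follows from (ii). Its first alternative is a relative splitting over the stabilizer of an unstable arc or of a tripod, which is excluded by (ii) and (R1). So $Y$ is a graph of actions whose vertex actions are simplicial, axial (on lines), or dual to arational foliations on compact $2$-orbifolds.

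Cut the simplicial pieces into edges. We get a transverse covering of $Y$ by arcs, lines and orbifold pieces; an orbifold piece which is a line is counted among the lines. Let $S$ be its {\it skeleton}. This is the bipartite tree whose vertices are the pieces and the points common to two pieces, with adjacency given by inclusion. It is a minimal $V$-tree, and subgroups elliptic in $Y$ are elliptic in $S$ (see \cite[Lemmas 1.5 and 1.15]{Gu}).

By (ii), the stabilizer of an orbifold piece acts on it with finite kernel, so its point stabilizers are virtually cyclic. Every other edge stabilizer of $S$ has a subgroup of index at most $2$ fixing an arc. By (i) it belongs to $\cE$, and by (iii) and Lemma \ref{lox} it belongs to $\cA$. Thus all edge stabilizers of $S$ lie in $\cA$, and they are infinite by (R1).

Suppose that $S$ is a point. The tree $Y$ is not a line, since by (i) the group $V$ would then contain no $F_2$. So $Y$ is a single orbifold piece, and $V$ is virtually Fuchsian. It remains to reach a contradiction when $S$ is not a point.

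{\it Step 4: contradicting rigidity.} By (R2), some $H\in\cH$ contained in $V$ is not elliptic in $S$. Any such $H$ contains a loxodromic element by Step 2, so $M=M(H)$ belongs to $\cA$ by Lemma \ref{lox}. Being finitely generated, virtually abelian and not virtually cyclic, $H$ preserves a line of $S$ and acts on it with infinite kernel. The stabilizers of the edges of this line therefore lie in $M$. Collapse every edge of $S$ whose stabilizer lies in no $V$-conjugate of $M$. This gives a tree $S'$ in which $H$ is still not elliptic.

For each $V$-conjugate $M'$ of $M$, the edges of $S'$ with stabilizer in $M'$ form a subtree. Indeed, two such stabilizers have commuting subgroups of finite index, and these have a common fixed point. So every edge between the two given ones is fixed by an infinite subgroup of $M'$, and its stabilizer lies in $M'$ by Lemma \ref{max}. These subtrees form a transverse covering of $S'$. Let $S''$ be its skeleton.

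The edge stabilizers of $S''$ normalize conjugates of $M$, so they belong to $\cA$. The group $V$ fixes no vertex of $S''$, because it fixes no point of $S'$ and normalizes no conjugate of $M$. Subgroups elliptic in $S'$ are elliptic in $S''$. Finally, let $H'\le V$ be a member of $\cH$ which is not elliptic in $S'$. As before, $H'$ has infinite intersection with an edge stabilizer of $S'$. So it lies in some $M'$ and fixes the corresponding vertex of $S''$. Thus $S''$ contradicts (R2).
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $\Gamma$ be a residually finite relatively hyperbolic group, let $G$ be a finitely generated group, and let $\rho\colon G\to\Gamma$ be a homomorphism with non-elementary image. Assume that
\begin{itemize}
\item[(a)] $\rho$ is injective, or
\item[(b)] the peripheral subgroups of $\Gamma$, if any, are equationally Noetherian.
\end{itemize}
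If $\varphi\in\aut(G)$ represents an element of $\res(\out(G))$, then $\rho\varphi=\ad(\gamma)\rho$ for some $\gamma\in\Gamma$. Moreover, $\gamma$ can be chosen in the closure of $\rho(G)$ in the profinite topology of $\Gamma$.
\end{thm}

\begin{proof}
We prove the conclusion for $\varphi\in R(A)$ whenever $\inn(G)\le A\le\aut(G)$ and the $\rho$-topology on $A$ is Noetherian. Under (a) or (b) this applies to $A=\aut(G)$. The image of $R(A)=R(A^\circ)$ in $\aut(G/K)$ lies in the closure of $\inn(G/K)$ in the image of $A^\circ$. So by Lemma \ref{red} we may pass to a reduced triple $(L,A,\rho)$. We are free to multiply $\varphi$ by inner automorphisms.

The group $L$ is residually $\Gamma$, hence residually finite, and it is not virtually cyclic. If it has infinitely many ends, then $\out(L)$ is residually finite by \cite[Theorem 1.5]{MO}, and $\varphi$ is inner. So let $L$ be one-ended, and let $V\notin\cE$ be a vertex stabilizer of $T$. For some $\psi\in A$ the group $\rho\psi(V)$ is non-elementary. Replacing $V$ by the vertex stabilizer $\psi(V)$, we may assume that $\rho(V)$ is non-elementary.

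By Lemma \ref{local}, we may assume that $\varphi\in A_V$ and that its image in $\wh{A_V}$ is $\wh{\ad}(y)$ with $y\in\wh V$. Put $\gamma=\wh\rho(y)\in\wh\Gamma$. This element lies in the closure of $\rho(V)$, and
\[
\rho\varphi(g)=\gamma\,\rho(g)\,\gamma^{-1}\quad\text{in }\wh\Gamma,\text{ for all }g\in L .
\]
Since $\Gamma$ embeds in $\wh\Gamma$, it is enough to show that $\gamma\in\Gamma$.

If $V$ is virtually Fuchsian, then $y\in V$ by Lemma \ref{fuchs}, because $y$ normalizes $V$. Otherwise $\ell$ is bounded on $A_V$, by Lemma \ref{key}. Let $\Sigma$ be the finite set given by Lemma \ref{conj} for $\alpha=\rho|_V$ and $\beta=\rho\varphi|_V$. Let $\Lambda$ be deep, write $\pi=\pi_\Lambda$, and let $q\colon\Gamma_\Lambda\to\Gamma/\Lambda$ be the natural map.

The members of $\cP$ have finite images in $\Gamma_\Lambda$, so each ball of $X$ has finite image. As $\ell$ is bounded, the homomorphisms $\pi\rho\psi|_V$ with $\psi\in A_V$ fall into finitely many $\Gamma_\Lambda$-conjugacy classes. The stabilizer $B\le A_V$ of the class of $\pi\alpha$ thus has finite index. It contains $\ad(V)$, and hence $\varphi$. For $\psi\in B$ choose $\bar\gamma_\psi\in\Gamma_\Lambda$ with
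\[
\pi\alpha\circ\psi|_V=\ad(\bar\gamma_\psi)\circ\pi\alpha .
\]
Let $N$ and $Z$ be the normalizer and the centralizer of $\pi\alpha(V)$ in $\Gamma_\Lambda$. Then $\psi\mapsto\bar\gamma_\psi Z$ is a homomorphism $B\to N/Z$. Composing with $q$, we get a homomorphism $\chi$ from $B$ to the finite group $q(N)/q(Z)$. For $v\in V$, it sends $\ad(v)$ to the class of $\rho(v)$.

Letting $v$ tend to $y$, we see that $\chi(\varphi)$ is the class of $\gamma$. After multiplying $\bar\gamma_\varphi$ by an element of $Z$, we may therefore assume that $q(\bar\gamma_\varphi)$ is the image of $\gamma$ in $\Gamma/\Lambda$. By Lemma \ref{conj}, $\bar\gamma_\varphi\in\pi(\Sigma)$. So the image of $\gamma$ in $\Gamma/\Lambda$ lies in the image of $\Sigma$, for all deep $\Lambda$. As $\Sigma$ is finite, $\gamma\in\Sigma$.
\end{proof}

Without (a) or (b) the proof still gives something. The group $A=R(\aut(G))$ preserves every normal subgroup of finite index in $G$, and hence it preserves $\ker\rho$. Its $\rho$-topology is trivial, so the conclusion holds for the elements of $\res(\res(\out(G)))$.

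The other hypotheses cannot be dropped. Suppose that $1\neq r\in\res(\Gamma)$, and let $G=\Gamma*\langle t\rangle$. The automorphisms $\tau_g$, $g\in\Gamma$, which fix $\Gamma$ and send $t$ to $tg$ form a copy of $\Gamma$. So $\tau_r\in\res(\aut(G))$, while the retraction $\rho$ killing $t$ is not conjugate to $\rho\tau_r$. Next, let $G$ be one of the groups of Wise mentioned in the introduction. It is residually finite and acylindrically hyperbolic, and $\res(\out(G))\ne1$. Its identity map shows that acylindrical hyperbolicity of the target does not suffice. Its inclusion in $G*\Z$, as a peripheral subgroup, shows that the image must be non-elementary.

\begin{cor}\label{sub}
Let $\Gamma$ be a residually finite relatively hyperbolic group with arbitrary peripheral subgroups, and let $G$ be a finitely generated non-elementary subgroup, with profinite closure $\overline G$ in $\Gamma$. Every element of $\res(\out(G))$ is induced by an element of $N_\Gamma(G)\cap\overline G$. In particular, $\out(G)$ is residually finite if $G$ is separable or self-normalizing in $\Gamma$.
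\end{cor}

\begin{proof}
Apply Theorem \ref{main} to the inclusion. The element $\gamma$ normalizes $G$, because $\varphi(G)=G$.
\end{proof}

The case $G=\Gamma$ contains the two main theorems of \cite{MS}, since conjugacy separable groups are residually finite and virtually cyclic groups have finite outer automorphism groups. The next corollary uses homomorphisms that are not injective.

\begin{cor}
Let $\Gamma_1,\dots,\Gamma_n$ be residually finite groups, each hyperbolic or hyperbolic relative to equationally Noetherian subgroups. Let $G$ be a finitely generated subgroup of $\Gamma_1\times\dots\times\Gamma_n$ whose projection to each factor is non-elementary. Then every element of $\res(\out(G))$ is induced by the normalizer of $G$ in the product. In particular, $\out(G)$ is residually finite if $G$ is self-normalizing.
\end{cor}

\begin{proof}
Theorem \ref{main}, applied to the projections, gives elements $\gamma_i\in\Gamma_i$. The automorphism is conjugation by $(\gamma_1,\dots,\gamma_n)$.
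\end{proof}

For example, let $p$ map a non-elementary residually finite hyperbolic group $\Gamma$ onto a finitely presented group $Q$ with trivial centre. The fibre product $\{(a,b):p(a)=p(b)\}$ is finitely generated and self-normalizing in $\Gamma\times\Gamma$. Its outer automorphism group is therefore residually finite, whether or not $Q$ is.

\subsubsection*{Addendum. Subgroups of arbitrary hyperbolic groups.}

For a hyperbolic group $\Gamma$, the inclusion in Corollary \ref{sub} can be sharpened to an equality, and $\Gamma$ need not be residually finite. For $G\le\Gamma$, we regard $Q_G=N_\Gamma(G)/GC_\Gamma(G)$ as a subgroup of $\out(G)$.

\begin{thm}\label{hyp}
Let $G$ be a finitely generated non-elementary subgroup of a hyperbolic group $\Gamma$.
\begin{enumerate}
\item If $G$ is residually finite, or if $G$ is torsion-free and one-ended, then $\res(\out(G))=\res(Q_G)$. Thus $\out(G)$ is residually finite if and only if $Q_G$ is.
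\item If $G$ is torsion-free with infinitely many ends, then $\out(G)$ is residually finite if and only if $G$ is.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $G$ has infinitely many ends. If $G$ is residually finite, then so are $\out(G)$ and its subgroup $Q_G$, by \cite{MO}. If $G$ is torsion-free and not residually finite, then $G=G_1*G_2$ with $G_1$ not residually finite and $G_2\neq1$. The group $G_1$ is non-elementary, so its centre is trivial. The automorphisms which conjugate $G_1$ by one of its elements and fix $G_2$ then embed $G_1$ in $\out(G)$.

Now let $G$ be one-ended. Take $\cP=\emptyset$, $A=\aut(G)$, and let $\rho$ be the inclusion. This is a reduced triple, and $\cE=\cA$ is the family of virtually cyclic subgroups. So no collapse is needed, and $T$ is a tree of cylinders. Each edge joins a vertex whose stabilizer is a maximal virtually cyclic subgroup of $G$ to a vertex with non-elementary stabilizer. The graph $X$ is now locally finite. By Lemma \ref{key}, a non-elementary vertex stabilizer $V$ is virtually Fuchsian, or else a subgroup of finite index in $A_V$ acts on $V$ through conjugation by elements of $\Gamma$.

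If $T$ is a point, then either $\res(\out(G))=1$ by Lemmas \ref{local} and \ref{fuchs}, or $Q_G$ has finite index in $\out(G)$. In both cases we are done. Assume that $T$ is not a point. We show that every $\varphi\in R(A)$ is inner.

Let $M$ be a virtually cyclic vertex stabilizer. The edge stabilizers at its vertex have finite index in $M$, so there are finitely many adjacent vertices. Let $V_1,\dots,V_k$ be their stabilizers. Let $B$ be the finite index subgroup of $A_M$ consisting of the automorphisms which preserve each $V_j$, and which act as conjugation by an element of $\Gamma$ on each $V_j$ that is not virtually Fuchsian. The group $E=M\cap V_1\cap\dots\cap V_k$ has finite index in $M$, and $\ad(E)\le B$. By Lemma \ref{local}, after multiplication by an inner automorphism, $\varphi$ lies in $B$ and has image $\wh{\ad}(y)$ in $\wh B$ for some $y\in\wh E$. We claim that $y\in E$ and that $\varphi$ agrees with $\ad(y)$ on every $V_j$.

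If $V_j$ is virtually Fuchsian, the image of $y$ in $\wh{V_j}$ lies in $V_j$ by Lemma \ref{fuchs}. Finitely generated subgroups of $V_j$ are separable \cite{Sc}, so $\wh E$ embeds in $\wh{V_j}$ and meets $V_j$ in $E$. This gives the claim for $V_j$. Otherwise, put $N=N_\Gamma(V_j)\cap N_\Gamma(V_j\cap M)$ and $Z=C_\Gamma(V_j)$. The group $N$ is virtually cyclic and contains $E$ with finite index, while $Z$ is finite. The action on $V_j$ defines a homomorphism $B\to N/Z$ sending $\ad(e)$ to $eZ$ for $e\in E$. So the image of $y$ in $\wh{N/Z}$ is the image of $\varphi$. It lies in $N/Z$, and hence in the closed subgroup $EZ/Z$. The kernel of $\wh E\to\wh{N/Z}$ is the finite group $E\cap Z$, and the claim follows.

If $G$ is residually finite, then $\varphi=\ad(y)$, since the two agree on $\wh G$. Suppose instead that $G$ is torsion-free, so that its non-elementary subgroups have trivial centralizer in $G$. We have shown that, for each $M$, the original automorphism $\varphi$ agrees on all the adjacent vertex stabilizers with a single $\ad(g_M)$, where $g_M\in G$. Since $T$ is connected, $g=g_M$ does not depend on $M$. Then $\ad(g)^{-1}\varphi$ is the identity on a normal subgroup of $G$ with trivial centralizer, so it is the identity on $G$.
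\end{proof}

\end{document}
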